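\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\Ham}{\mathsf H}
\newcommand{\uh}{\underline h}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[The semi-classical limit with a delta potential]{A short proof of the
semi-classical limit\\ with a delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the evolution of a Gaussian coherent state under the Hamiltonian
$-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}+\alpha\delta_0$. Cacciapuoti, Fermi and
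Posilicano proved that, away from the collision time, it agrees with a
quasi-classical evolution on phase space up to an error of order
$\hbar^{3/2-\lambda}$. We give an elementary proof of their theorem. The
quasi-classical state differs from an exact solution of the Schr\"odinger
equation by a Gaussian tail and one explicit term, so the estimate follows from
unitarity. No eigenfunction expansion is needed, and the sign of $\alpha$ plays
no role. The argument gives explicit constants and the optimal order
$\hbar^{3/2}$, and it also covers the wave and scattering operators.
\end{abstract}

\maketitle

\begin{footnotesize}
\emph{Keywords: semiclassical limit; point interactions; coherent states; method
of images.}

\emph{MSC 2020: 81Q20; 81Q10; 47A40.}
\end{footnotesize}

\section{Introduction}

In a sufficiently regular potential, a Gaussian coherent state follows a
classical trajectory: by Hagedorn's theorem \cite[Th.~1.1]{Hag}, the $L^2$-error
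on bounded time intervals is $O(\hbar^{1/2-\lambda})$ for every $\lambda>0$. For
a free particle there is no error at all. To write this down, fix
$m,\hbar,\sigma_0>0$ and set, for $\Re\sigma=\sigma_0$ and $\xi=(q,p)\in\RE^2$,
\[
\psi^\hbar_{\sigma,\xi}(x)\equiv\phi^\hbar_{\sigma,x}(\xi):=
\frac{1}{(2\pi\hbar)^{1/4}\sqrt\sigma}\,
\exp\Big(-\frac{(x-q)^2}{4\hbar\sigma_0\sigma}+\frac i\hbar\,p\,(x-q)\Big).
\]
Then $\Ham_0=-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}$ satisfies
\begin{equation}\label{free}
e^{-i\frac t\hbar\Ham_0}\psi^\hbar_{\sigma_0,\xi}
=e^{\frac i\hbar A_t}\psi^\hbar_{\sigma_t,(q_t,p)}\,,\qquad
A_t:=\frac{p^2t}{2m}\,,\quad \sigma_t:=\sigma_0+\frac{it}{2m\sigma_0}\,,\quad
q_t:=q+\frac{pt}m\,.
\end{equation}
In other words, $\phi^\hbar_{\sigma_t,x}$ is transported by the classical group
$(e^{itL_0}f)(q,p)=f(q_t,p)$, whose generator is $L_0=-i\frac pm\partial_q$.

Now let $\Ham_\alpha$, $\alpha\in(\RE\setminus\{0\})\cup\{\infty\}$, be the
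self-adjoint realization of $\Ham_0+\alpha\delta_0$ (see Subsection
\ref{ss:ham}). Cacciapuoti, Fermi and Posilicano \cite{CFP} found that
\eqref{free} remains approximately true for $\Ham_\alpha$ if $L_0$ is replaced by
a singular perturbation $L_\beta$, with $\beta=2\alpha/\hbar$. The corresponding
group acts, on bounded as well as on square integrable functions, by
\begin{equation}\label{group}
\big(e^{itL_\beta}f\big)(q,p)=f(q_t,p)
-\frac{\theta(-tqp)\,\theta\big(\frac{|pt|}m-|q|\big)}
{1-\sgn(t)\,\frac{2i|p|}{m\beta}}\;f_{ev}(q_t,p)\,.
\end{equation}
Here $f_{ev}(\xi):=f(\xi)+f(-\xi)$, and $\theta$ is the Heaviside function, with
any value $\theta(0)\in[0,1]$. Our purpose is to give a short proof of their
result, in the following sharper form. We write $\|\cdot\|$ for the norm of
$L^2(\RE)$ and put
\[
\varepsilon:=\frac{\hbar^{3/2}}{\sigma_0\sqrt{m^2\alpha^2+\hbar^2p^2}}
\qquad(\varepsilon:=0\ \text{ if }\alpha=\infty).
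\]

\begin{theorem}\label{t:1}
Let $\beta=2\alpha/\hbar$. For all $t\in\RE$ and all $\xi=(q,p)$ with $qp\neq0$,
\begin{equation}\label{t1}
\Big\|e^{-i\frac t\hbar\Ham_\alpha}\psi^\hbar_{\sigma_0,\xi}
-e^{\frac i\hbar A_t}\big(e^{itL_\beta}\phi^\hbar_{\sigma_t,(\cdot)}\big)(\xi)\Big\|
\le\varepsilon+e^{-\frac{q^2}{4\hbar\sigma_0^2}}
+e^{-\frac{q_t^2}{4\hbar|\sigma_t|^2}}\,.
\end{equation}
\end{theorem}

In \cite[Th.~1.1]{CFP} the same norm is bounded, for arbitrary
$\lambda_1,\lambda_2>0$ and with $h_\alpha:=\hbar/(m|\alpha|\sigma_0)^{2/3}$, by
\begin{equation}\label{old}
\begin{aligned}
C\Big[\,&h_\alpha^{\frac32-\lambda_1}+e^{-\frac12h_\alpha^{-2\lambda_1}}
+e^{-\frac{\sigma_0p^2}\hbar}\Big(h_\alpha^{\frac32-\frac32\lambda_2}
+e^{-\frac12h_\alpha^{-2\lambda_2}}\Big)\\
&+e^{-\frac{q^2}{8\hbar\sigma_0^2}}+e^{-\frac{m|\alpha||q|}{8\hbar^2}}
+e^{-\frac{q_t^2}{4\hbar|\sigma_t|^2}}\Big].
\end{aligned}
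\end{equation}
Theorem \ref{t:1} implies this bound with $C=7$ (Remark \ref{r:old}), and the
order $\hbar^{3/2}$ cannot be improved (Remark \ref{r:sharp}). The last term in
\eqref{t1} is not small near the collision time $t_{coll}:=-mq/p$. To quantify
this, let
\[
\uh:=\max\Big\{\frac{\hbar\sigma_0^2}{q^2}\,,\ \frac{\hbar}{\sigma_0^2p^2}\,,\
h_\alpha\Big\}.
\]

\begin{corollary}\label{c:1}
There is an absolute constant $C_*$ such that the left-hand side of \eqref{t1} is
at most $C_*\,\uh^{\frac32-\lambda}$ whenever $0\le\lambda<3/2$, $\uh<1$ and
\[
|t-t_{coll}|\ge|t_{coll}|\,\sqrt{8\big(\tfrac32-\lambda\big)\,\uh\,|\ln\uh|}\;.
\]
\end{corollary}

(The second entry of $\uh$ is absent from the statement of \cite[Cor.~1.2]{CFP},
but it is used in the proof given there.)

Next, consider the quantum and classical wave and scattering operators
\begin{align*}
\Omega^\pm_\alpha f&:=\lim_{t\to\pm\infty}
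e^{i\frac t\hbar\Ham_\alpha}e^{-i\frac t\hbar\Ham_0}f\,,&
S_\alpha&:=(\Omega^+_\alpha)^*\,\Omega^-_\alpha\,,\\
W^\pm_\beta f&:=\lim_{t\to\pm\infty}e^{itL_0}e^{-itL_\beta}f\,,&
S^{cl}_\beta&:=(W^+_\beta)^*\,W^-_\beta\,.
\end{align*}
The classical ones are given by
\begin{equation}\label{WS}
W^\pm_\beta f=f-\frac{\theta(\mp qp)}{1\pm\frac{2i|p|}{m\beta}}\,f_{ev}\,,\qquad
S^{cl}_\beta f=f-\frac{1}{1-\frac{2i|p|}{m\beta}}\,f_{ev}\,.
\end{equation}
The following two statements contain \cite[Th.~1.3 and Cor.~1.4]{CFP}.

\begin{theorem}\label{t:2}
Let $\beta=2\alpha/\hbar$. For all $\xi=(q,p)$ with $qp\neq0$,
\begin{align}
\Big\|\Omega^\pm_\alpha\psi^\hbar_{\sigma_0,\xi}
-\big(W^\pm_\beta\phi^\hbar_{\sigma_0,(\cdot)}\big)(\xi)\Big\|
&\le\varepsilon+e^{-\frac{\sigma_0^2p^2}\hbar}+e^{-\frac{q^2}{4\hbar\sigma_0^2}}\,,
\label{t2a}\\
\Big\|S_\alpha\psi^\hbar_{\sigma_0,\xi}
-\big(S^{cl}_\beta\phi^\hbar_{\sigma_0,(\cdot)}\big)(\xi)\Big\|
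&\le\varepsilon+2\,e^{-\frac{\sigma_0^2p^2}\hbar}\,.\label{t2b}
\end{align}
\end{theorem}

\begin{corollary}\label{c:2}
The left-hand sides of \eqref{t2a} and \eqref{t2b} are at most $C_*\,\uh^{3/2}$,
with $C_*$ an absolute constant.
\end{corollary}

The proof in \cite{CFP} expands the coherent state in generalized eigenfunctions
of $\Ham_\alpha$ and estimates several remainders, one of them due to the bound
state. The wave operators require a second expansion. The same scheme is followed
in \cite{CFP2} for the delta-prime potential; see also \cite{CFP3} for star
graphs. Earlier, Holmer, Marzuola and Zworski \cite[Sec.~2]{HMZ} for $\alpha>0$,
and Datchev and Holmer \cite[Sec.~2]{DH} for $\alpha<0$, had proved a closely
related splitting of fast wave packets into transmitted and reflected parts. As
we do, they control the error by the derivative of the envelope of the packet.
They too start from the spectral representation of the propagator, which they
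apply to data cut off to a half-line.

We do not compute the propagator. We write down an exact solution, made of the
free packet, its derivative and its mirror image, and we check that it is close
to the quasi-classical state at every time, including the initial one. The only
facts about $\Ham_\alpha$ that enter Theorem \ref{t:1} are its boundary condition
and its self-adjointness.

We claim no novelty for the exact solution as such. It rests on the classical
fact that $\frac d{dx}-\kappa$ turns a Robin condition into a Dirichlet one; see
Bondurant and Fulling \cite{BF}, who trace the idea back to 1891. Closed-form
wave packets for the delta potential were given by Cox and Lekner \cite{CL}. Our
point is that for coherent states this first-order operator need not be inverted:
it is enough to divide it by its symbol at the mean wave number $p/\hbar$. This
leads to a single inequality, Proposition \ref{p:main}, from which both theorems
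are read off.

The theorems are proved in Section \ref{s:3}. Section \ref{s:2} rederives the
formulae \eqref{group} and \eqref{WS}, so that no result of \cite{CFP} has to be
assumed. A reader who takes these formulae as definitions can skip it.

\section{The singularly perturbed classical dynamics}\label{s:2}

The operator $L_\beta$ is defined in \cite[Th.~2.2]{CFP} by a Kre\u\i n-type
formula. Written out for $\Im z>0$ and $f\in C_c^\infty(\RE^2)$, it reads
\begin{equation}\label{krein}
\big((L_\beta-z)^{-1}f-(L_0-z)^{-1}f\big)(q,p)
=-\frac{\theta(qp)\,e^{imzq/p}}{1+\frac{2i|p|}{m\beta}}\,
\big((L_0-z)^{-1}f_{ev}\big)(0,p)\,.
\end{equation}

\begin{proposition}
The right-hand side of \eqref{group} defines a strongly continuous unitary group
$T_t$ in $L^2(\RE^2)$. Its generator has the resolvent \eqref{krein}, so that
$T_t=e^{itL_\beta}$. Moreover, \eqref{WS} holds.
\end{proposition}

\begin{proof}
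Both $T_t$ and $e^{itL_0}$ preserve parity under $\xi\mapsto-\xi$, and they
coincide on odd functions. Let
$\omega(p):=1-2\big(1-\frac{2i|p|}{m\beta}\big)^{-1}$, so that $|\omega|=1$. Let
$\chi(q,p)$ equal $\omega(p)$ for $qp>0$ and $1$ for $qp<0$. For even $f$, the
value $(T_tf)(q,p)$ is $f(q_t,p)$ multiplied by $\omega$ if $qp<0<q_tp$, by
$\bar\omega$ if $q_tp<0<qp$, and by $1$ if $qq_t>0$. That is,
\[
T_tf=\bar\chi\;e^{itL_0}(\chi f)\qquad\text{for even }f\,.
\]
Hence $T_t$ is unitarily equivalent to $e^{itL_0}$, which proves the first claim.

The resolvent of the generator is $i\int_0^\infty e^{izt}\,T_{-t}\,dt$, and for
$t>0$
\[
\big(T_{-t}f-e^{-itL_0}f\big)(q,p)
=-\frac{\theta(qp)\,\theta\big(t-\frac{mq}p\big)}{1+\frac{2i|p|}{m\beta}}\,
f_{ev}\Big(q-\frac{pt}m,p\Big).
\]
Shifting the integration variable by $mq/p$ gives \eqref{krein}.

Finally, $e^{itL_0}T_{-t}$ is the identity on odd functions, and it multiplies
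even ones by $\bar\chi(q_t,p)\chi(q,p)$. This factor tends to $\bar\omega\chi$ as
$t\to+\infty$ and to $\chi$ as $t\to-\infty$. So $W^+_\beta$, $W^-_\beta$ and
$S^{cl}_\beta$ fix odd functions and multiply even ones by $\bar\omega\chi$,
$\chi$ and $\omega$ respectively. This is \eqref{WS}.
\end{proof}

\section{Semi-classical limit of the quantum dynamics}\label{s:3}

In this section $\xi=(q,p)$ is fixed, with $qp\neq0$, and we abbreviate
\[
U^\alpha_t:=e^{-i\frac t\hbar\Ham_\alpha},\qquad
\psi:=\psi^\hbar_{\sigma_0,\xi}\,,\qquad
\kappa:=\frac{m\alpha}{\hbar^2}\,,\qquad k:=\frac p\hbar\,.
\]

\subsection{The Hamiltonian and a family of exact solutions}\label{ss:ham}

The self-adjoint operator $\Ham_\alpha$ acts as
$-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}$ on $\RE\setminus\{0\}$. Its domain consists
of the functions $g\in H^1(\RE)\cap H^2(\RE\setminus\{0\})$ with
\[
g'(0_+)-g'(0_-)=2\kappa\,g(0)\,,
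\]
or with $g(0)=0$ if $\alpha=\infty$; see \cite[Ch.~I.3]{AGHH}. For a sign
$s\in\{+1,-1\}$ define
\[
r_s:=\frac{s\kappa}{ik-s\kappa}=-\frac1{1-\frac{2isp}{m\beta}}\,,\qquad
D_sf:=\frac{f'-ikf}{ik-s\kappa}
\]
(so $r_s=-1$ and $D_s=0$ if $\alpha=\infty$), and
\[
(J_sf)(x):=f(x)+r_s\,f(s|x|)+(D_sf)(x)\,.
\]
Note that $|r_s|\le1$.

\begin{lemma}\label{l:J}
For every Schwartz function $f$ and every $t\in\RE$, one has
$U^\alpha_tJ_sf=J_sU^0_tf$.
\end{lemma}

\begin{proof}
If $\alpha$ is finite, the function
\[
g(x):=(ik-s\kappa)(J_sf)(x)=f'(x)-s\kappa f(x)+s\kappa f(s|x|)
\]
is continuous, with $g(0)=f'(0)$ and $g'(0_+)-g'(0_-)=2\kappa f'(0)$. If
$\alpha=\infty$, then $(J_sf)(0)=0$. In both cases $J_sf\in\dom(\Ham_\alpha)$.
Away from the origin $(J_sf)''=J_s(f'')$, so $\Ham_\alpha J_sf=J_s\Ham_0f$.

The curve $t\mapsto U^0_tf$ consists of Schwartz functions and is $C^1$ in
$H^1(\RE)$, and $J_s:H^1(\RE)\to L^2(\RE)$ is bounded. Hence $g_t:=J_sU^0_tf$ is a
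$C^1$ solution of $i\hbar\,\dot g_t=\Ham_\alpha g_t$. Since $\Ham_\alpha$ is
self-adjoint, $g_t=U^\alpha_tg_0$.
\end{proof}

\subsection{Evolution of a coherent state}

Let $u_t:=U^0_t\psi$ be the free packet and $u^{ev}_t(x):=u_t(x)+u_t(-x)$. Set
\[
v^s_t:=u_t+\theta(sq_t)\,r_s\,u^{ev}_t\,,\qquad
\tau_t:=e^{-\frac{q_t^2}{4\hbar|\sigma_t|^2}}\,.
\]

\begin{proposition}\label{p:main}
For $s=\pm1$ and all $t,t'\in\RE$,
\begin{equation}\label{main}
\big\|U^\alpha_{t-t'}\,v^s_{t'}-v^s_t\big\|\le\varepsilon+\tau_{t'}+\tau_t\,.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{l:J}, $U^\alpha_{t-t'}J_su_{t'}=J_su_t$. Since $U^\alpha_{t-t'}$ is
unitary, it suffices to show that $\|J_su_t-v^s_t\|\le\varepsilon/2+\tau_t$ for
every $t$. From $u^{ev}_t(x)=u_t(s|x|)+u_t(-s|x|)$ we get
\[
J_su_t-v^s_t=D_su_t+r_sw\,,\qquad
w(x):=\big(1-\theta(sq_t)\big)\,u_t(s|x|)-\theta(sq_t)\,u_t(-s|x|)\,.
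\]
By \eqref{free}, $|u_t|^2$ is the normal density with mean $q_t$ and variance
$\hbar|\sigma_t|^2$.

The operator $D_s$ commutes with $U^0_t$, and
$\psi'-ik\psi=-\frac{x-q}{2\hbar\sigma_0^2}\,\psi$. Therefore
\[
\|D_su_t\|=\|D_s\psi\|
=\frac{\sqrt\hbar\,\sigma_0}{2\hbar\sigma_0^2\sqrt{k^2+\kappa^2}}
=\frac\varepsilon2\,.
\]
In $w(x)$, a term with non-zero coefficient evaluates $u_t$ at distance
$|x|+|q_t|$ from its centre $q_t$. As $(|x|+|q_t|)^2\ge x^2+q_t^2$, it follows
that $|w(x)|\le\tau_t\,|u_t(x+q_t)|$. Hence $\|r_sw\|\le\tau_t$.
\end{proof}

The bound on $w$ is the Gaussian tail estimate of \cite[Lem.~3.8]{CFP}.

\subsection{Proof of Theorem \ref{t:1}}

Take $s=-\sgn q$ and $t'=0$ in \eqref{main}. Then $v^s_0=\psi$, so it only remains
to recognize $v^s_t$ as the quasi-classical state.

If $tqp<0$, then $sq_t=\frac{|pt|}m-|q|$ and $\sgn(t)|p|=sp$. Otherwise $sq_t<0$,
and the numerator in \eqref{group} vanishes. In both cases \eqref{group} reads
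\[
\big(e^{itL_\beta}f\big)(\xi)=f(q_t,p)+\theta(sq_t)\,r_s\,f_{ev}(q_t,p)\,.
\]
We apply this to $f=\phi^\hbar_{\sigma_t,x}$. By \eqref{free} and the symmetry
$\phi^\hbar_{\sigma,x}(-\xi)=\phi^\hbar_{\sigma,-x}(\xi)$,
\[
e^{\frac i\hbar A_t}\big(e^{itL_\beta}\phi^\hbar_{\sigma_t,x}\big)(\xi)=v^s_t(x)\,.
\]
Thus \eqref{main} is \eqref{t1}. \qed

\subsection{Proof of Corollary \ref{c:1}}

Put $y:=1-t/t_{coll}$. Then $q_t=qy$ and
\[
\frac{4\hbar|\sigma_t|^2}{q^2}
=\frac{4\hbar\sigma_0^2}{q^2}+\frac{\hbar\,(1-y)^2}{\sigma_0^2p^2}
\le8\,\uh\,\max\{1,y^2\}\,.
\]
So $\tau_t\le e^{-\min\{1,y^2\}/(8\uh)}$, and the hypothesis on $t$ gives
$\tau_t\le\max\{e^{-1/(8\uh)},\uh^{\frac32-\lambda}\}$. Moreover
$\varepsilon\le\uh^{3/2}$ and $\tau_0\le e^{-1/(8\uh)}$. The claim follows because
$h^{-3/2}e^{-1/(8h)}$ is bounded on $(0,\infty)$. \qed

\begin{remark}\label{r:sharp}
The exponent $3/2$ is optimal. Fix a finite $\alpha\neq0$ and a time $t$ with
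$qq_t<0$, take $s=-\sgn q$, and let $\hbar\to0$. Lemma \ref{l:J} can be written as
\[
(U^\alpha_t-U^0_t)f=r_s\,(U^0_tf)(s|\cdot|)-r_s\,U^\alpha_t\big[f(s|\cdot|)\big]
-(U^\alpha_t-U^0_t)D_sf\,.
\]
Use this for $f=\psi$ and then for $f=D_s\psi$. Both times $f(s|\cdot|)$ is an
exponentially small Gaussian tail, and $\|D_s^2\psi\|=\sqrt3\,\varepsilon^2/4$.
Hence, in $L^2(\RE)$,
\[
U^\alpha_t\psi-v^s_t=-r_s\,(D_su_t)(s|\cdot|)+O(\hbar^3)\,.
\]
Now $|r_s|\to1$, while $D_su_t$ has norm $\varepsilon/2$ and is exponentially
small on $\{sx<0\}$. So the left-hand side of \eqref{t1} is asymptotic to
$\hbar^{3/2}/(\sqrt2\,m|\alpha|\sigma_0)$.
\end{remark}

\subsection{Proof of Theorem \ref{t:2} and Corollary \ref{c:2}}

The existence of the strong limits $\Omega^\pm_\alpha$ on $L^2(\RE)$ is standard:
$\Ham_0$ is absolutely continuous and the resolvents of $\Ham_\alpha$ and $\Ham_0$
differ by a rank-one operator \cite[Ch.~I.3]{AGHH}, so the Kuroda--Birman theorem
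\cite[Th.~XI.9]{RS} applies. Observe also that
\[
\tau_t\to\tau_\infty:=e^{-\sigma_0^2p^2/\hbar}\qquad\text{as }|t|\to\infty\,.
\]

For the wave operators take $s=\mp\sgn p$. By \eqref{WS},
$v^s_0=(W^\pm_\beta\phi^\hbar_{\sigma_0,(\cdot)})(\xi)$. When $\pm t'$ is large we
have $sq_{t'}<0$, so $v^s_{t'}=U^0_{t'}\psi$. Then \eqref{main} with $t=0$ reads
\[
\big\|U^\alpha_{-t'}U^0_{t'}\psi-v^s_0\big\|\le\varepsilon+\tau_{t'}+\tau_0\,,
\]
and letting $t'\to\pm\infty$ gives \eqref{t2a}.

For the scattering operator take $s=\sgn p$. By \eqref{WS},
$\zeta:=\psi+r_su^{ev}_0$ equals
$(S^{cl}_\beta\phi^\hbar_{\sigma_0,(\cdot)})(\xi)$. When $-t'$ and $t$ are large
we have $v^s_{t'}=U^0_{t'}\psi$ and $v^s_t=U^0_t\zeta$. Letting $t'\to-\infty$ in
\eqref{main} and applying $U^0_{-t}$, we obtain
\[
\big\|U^0_{-t}U^\alpha_t\,\Omega^-_\alpha\psi-\zeta\big\|
\le\varepsilon+\tau_\infty+\tau_t\,.
\]
As $t\to+\infty$, the operators $U^0_{-t}U^\alpha_t=(U^\alpha_{-t}U^0_t)^*$
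converge weakly to $(\Omega^+_\alpha)^*$. The norm is weakly lower
semicontinuous, so \eqref{t2b} follows.

Corollary \ref{c:2} is a consequence of $\varepsilon\le\uh^{3/2}$ and
$\tau_0,\tau_\infty\le e^{-1/(8\uh)}$. \qed

\begin{remark}\label{r:old}
We finally recover the estimates in the form stated in \cite{CFP}. Since
$|r_s|\le1$, the left-hand sides of \eqref{t1}, \eqref{t2a} and \eqref{t2b} never
exceed $4$. So $\varepsilon$ may be replaced in all three by
$\min\{\varepsilon,4\}$. For every $\lambda>0$,
\[
\min\{\varepsilon,4\}\le h_\alpha^{\frac32-\lambda}
+7\,e^{-\frac12h_\alpha^{-2\lambda}}\,.
\]
Indeed, if $h_\alpha\le1$ use $\varepsilon\le h_\alpha^{3/2}$, and if $h_\alpha>1$
use $7e^{-1/2}>4$. This gives \eqref{old}, and likewise both bounds of
\cite[Th.~1.3]{CFP}, with $C=7$.
\end{remark}

\end{document}
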